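\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}:\ }
\newcommand{\qd}{\hfill q.e.d.\par\medskip}
\newcommand{\cD}{{\cal D}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Tr}{{\rm Tr}\,}

\title{Existence and Uniqueness of Curvature Approximants for the Diffeomorphism Constraint in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laddha and Varadarajan built the diffeomorphism constraint operator of Loop Quantum Gravity from $SU(2)$ curvature approximants designed separately for each spin. We replace these by one formula, valid for every compact connected gauge group, and prove that its action is forced by the existence of a continuum limit. Our results are: (i) a normal ordered exponential of holonomies and fluxes, which contains no edge labels, approximates the classical constraint, Gauss law term included, and acts exactly as a finite diffeomorphism; (ii) for graphs and small loops in general position, {\em any} product of gauge invariant cell operators which has a limit on the Lewandowski--Marolf habitat acts, in all but a bounded number of cells, by inserting at most one loop holonomy, in the representation of the edge; (iii) consequently the loops must follow the shift in direction and magnitude, and for $SU(2)$ the least possible degree in the flux on a spin $j$ edge is $2j$; (iv) the limit is anomaly free on an enlarged habitat which, unlike that of Lewandowski and Marolf, separates all states. For a fixed $SU(2)$ approximant with one loop per cell, uniqueness already follows from convergence on diffeomorphism invariant states.
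\end{abstract}

\section{Introduction}

The constraints of Loop Quantum Gravity (LQG) contain the curvature of the connection, and the curvature has no operator counterpart. It must be traded for holonomies of small loops before quantization \cite{qsd}, and there are infinitely many ways to do so. One may vary the loops, the representation in which their holonomies are evaluated \cite{gr,perez} and the operator ordering, and one may add flux dependent terms of higher order. These choices agree on smooth fields as the loops shrink, but they give different operators. This remains a standing difficulty of the theory \cite{t26}.

The diffeomorphism constraint is a good place to study this freedom, because the transformations it should generate are known. Laddha and Varadarajan \cite{lv} found an approximant for which the regulated constraint is
\begin{equation}\label{goal}
\hat D_\delta(N)=-i\,\frac{\hat U(\phi_\delta)-1}{\delta},
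\end{equation}
where $\phi_t$ is the flow of the shift $N$ and $\hat U$ is the unitary action of diffeomorphisms. They showed that (\ref{goal}) converges on the Lewandowski--Marolf (LM) habitat \cite{lm} to an anomaly free operator. Their approximant has three unusual properties. It involves the electric flux, it is a different expression for each spin, and its loops have the direction and size of the shift. Since it was designed to produce (\ref{goal}), their work shows that these properties suffice, but not that other approximants fail. The construction is also specific to $SU(2)$, and its Gauss law term is treated heuristically.

Here we strengthen the existence result and add a uniqueness result. Theorem 1 obtains (\ref{goal}) from a single holonomy--flux expression, for every compact connected group, every graph and every label. Theorems 2 and 3 go in the opposite direction. They assume neither (\ref{goal}) nor anomaly freedom, but only that a limit exists. Theorem 3 allows several loops per cell, and cell operators which vary freely with the cell, the state and $\delta$. It shows that, in general position, all but a bounded number of them are multiples of an exact displacement of the edge. The dependence on the flux and on the shift found in \cite{lv} is therefore unavoidable for such regulators. The explicit dependence on the spin can be avoided, but only by an expression which is not polynomial in the flux. Theorem 4 extends the continuum limit and its algebra to states which see the edges of a graph as well as its vertices.

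Several earlier works bear on these results. The product form of the constraint and the loops swept out by the shift are due to \cite{lv}. Those ideas were carried over to the Hamiltonian constraint in \cite{tv,l14,v21}, leading to the anomaly free Euclidean dynamics of \cite{v22}. In \cite{v21} a derivation, described there as heuristic, ties the spins of the loops to those of the state, and this is argued to remove the representation ambiguity. These papers exhibit successful regulators and do not classify the alternatives. The extension of \cite{lv} to the Koslowski--Sahlmann representation \cite{v13} assumes that the Gauss law term has a holonomy--flux expression; Theorem 1 supplies one. The closest antecedent of our uniqueness results known to us is due to Perez \cite{perez}, who excluded certain regulators of the flatness constraint of 2+1 gravity by fusing neighbouring plaquettes. We use a fusion of the same kind in section \ref{loop}. Habitats depending smoothly on edges were suggested in \cite{lm}, and smooth connections were used as a habitat in \cite{dggp}.

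\section{Outline of the Main Steps}

This section describes the argument informally. Our conventions are collected in appendix \ref{conv}.

\noindent (i) Cut an edge into short links. A flux operator inserts a Lie algebra generator in the middle of a link $l$, so an exponential of fluxes inserts a group element. If all fluxes are ordered to the right, this element may itself be a holonomy. We choose it so that $h_l$ turns into $h_{\phi_\delta(l)}$. Classically, its logarithm is $\delta\int_l{\cal L}_NA$ to leading order, so the exponent is a Riemann sum for the constraint.

\noindent (ii) A general cell operator replaces the holonomy of $l$ by a function of the holonomies along $l$ and along displaced copies of $l$. We expand this function in irreducible representations. Each term, which we call a {\em channel}, prescribes a label for $l$ and for each copy. In a {\em pure} channel only one of these labels is non-trivial.

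\noindent (iii) A product over cells contains every combination of the available channels, and a vertex is created wherever the channel changes. If many cells offer more than one channel, graphs with many vertices appear.

\noindent (iv) Convergence on the LM habitat bounds the number of vertices. It also requires one pure channel to be available in every cell. Hence almost all cells offer that channel and no other.

The paper is organised as follows. Sections \ref{tri} and \ref{exp} carry out step (i), and section \ref{class} carries out step (ii). Section \ref{loop} proves uniqueness for an $SU(2)$ Wilson loop, where the divergence of every other approximant can be computed. Section \ref{gen} carries out steps (iii) and (iv) for general groups and spin networks. Section \ref{hab} treats the continuum limit, and section \ref{con} discusses the scope of the results. Estimates and two lemmas on the habitat are in the appendices.

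\section{Triangulation adapted to a graph}\label{tri}

Let $\Gamma$ be a graph in $\Sigma$. A {\em cell} is a pair $(l,S_l)$, consisting of an oriented analytic arc $l$, called a {\em link}, and a small hypersurface $S_l$ which crosses $l$ once, transversally and with positive orientation. The crossing point splits the link as $l=l^-\circ l^+$. We use the word triangulation loosely, for a finite set of cells depending on $\delta$ with the following properties.

\noindent (T1) Some of the links form a subdivision of $\Gamma$, and their surfaces meet $\Gamma$ only at the crossing points. All other surfaces miss $\Gamma$.

\noindent (T2) The lengths $|l|$ are uniformly $O(\delta)$, and $\sum_l|l|\,|S_l|$ is bounded, where $|S_l|$ is the area.

\noindent (T3) For every smooth one-form $B$ and smooth vector density $E$, with flux $E(S)$ through $S$,
\begin{equation}
\sum_l\Big(\int_lB\Big)E(S_l)=\int_\Sigma B_aE^a+O(\delta).
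\end{equation}
Appendix \ref{est} constructs such triangulations for every $\Gamma$. They do not depend on the shift.

\section{Finite Triangulation Constraint: Exponential Form}\label{exp}

\subsection{Preliminaries}

The diffeomorphism and vector constraints are
\begin{equation}
D(N)=\int_\Sigma({\cal L}_NA)^i_aE^a_i,\qquad V(N)=\int_\Sigma N^aF^i_{ab}E^b_i .
\end{equation}
Since ${\cal L}_NA=i_NF+d_A(i_NA)$, their difference is a Gauss law term. Each of the three functions $C=D,\ V,\ D-V$ has the form $\int\dot A^i_aE^a_i$, where $\dot A$ is the initial velocity of a smooth family of connections $A_t$ with $A_0=A$.

To write these families, let $u_t(x)=1+t\,i_NA+O(t^2)$ be the holonomy along the flow line from $x$ to $\phi_t(x)$. The table gives $A_t$ and the holonomy $H_l:=h_l(A_\delta)$ of a link from $x$ to $y$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
C&A_t&\dot A&H_l\\ \hline
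D&\phi_t^*A&{\cal L}_NA&h_{\phi_\delta(l)}\\
V&(\phi_t^*A)^{u_t}&i_NF&u_\delta(x)\,h_{\phi_\delta(l)}\,u_\delta(y)^{-1}\\
D-V&A^{u_t^{-1}}&d_A(i_NA)&u_\delta(x)^{-1}\,h_l\,u_\delta(y)
\end{array}
\end{equation}
The second family is the gauge covariant flow of \cite{jackiw}, used in LQG in \cite{v21}. In each case $H_l$ is a product of holonomies of $A$, so it is defined for generalized connections too.

\subsection{The classical approximant}

The exponential map of $G$ is onto. Fix a bounded Borel right inverse, $\log$, which is the usual logarithm near the identity, and put
\begin{equation}\label{xi}
\xi_l=\xi_l^i\tau_i:=\log\big(h_{l^-}^{-1}\,H_l\,h_{l^+}^{-1}\big).
\end{equation}
For $C=V$ the argument of the logarithm is the holonomy of the small loop of \cite{lv}. Appendix \ref{est} shows that for smooth $A$, uniformly over the cells,
\begin{equation}\label{cell}
\xi_l=\delta\int_l\dot A+O(\delta^2|l|).
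\end{equation}
By (T2) and (T3), $\sum_l\xi_l^iE_i(S_l)=\delta\,C+O(\delta^2)$. Therefore, at every smooth point of phase space,
\begin{equation}\label{classical}
C_\delta:=-\frac i\delta\Big[\exp\Big(i\sum_l\xi_l^iE_i(S_l)\Big)-1\Big]=C+O(\delta).
\end{equation}
One formula is used in all cells, whether or not they meet $\Gamma$, and (\ref{cell}) holds in each of them.

\subsection{Operator ordering}

The flux operator is $\hat E_i(S_l)=-iX_{l,i}$, where $X_{l,i}$ generates $h_{l^-}\to h_{l^-}e^{t\tau_i/2}$, $h_{l^+}\to e^{t\tau_i/2}h_{l^+}$ \cite{al}. The $\xi_l^i$ are bounded multiplication operators. We quantize the exponential in (\ref{classical}) with every flux to the right of every holonomy:
\begin{equation}\label{T}
\hat T_\delta:=\sum_{n\ge0}\frac{i^n}{n!}\sum_{l_1,\dots,l_n}\xi_{l_1}^{i_1}\cdots\xi_{l_n}^{i_n}\,\hat E_{i_1}(S_{l_1})\cdots\hat E_{i_n}(S_{l_n}),
\qquad \hat C_\delta:=-i\,\frac{\hat T_\delta-1}{\delta}.
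\end{equation}

\head{Theorem 1} {\em Let $G$ be compact and connected, and let $f\in\cD$ be a function $f(\{h_l\})$ of the holonomies of the links of any graph $\Gamma$. Then the series $\hat T_\delta f$ converges uniformly, and}
\begin{equation}\label{action}
\hat T_\delta f=f(\{H_l\}).
\end{equation}
{\em In particular $\hat D_\delta(N)$ is given by (\ref{goal}), and so is $\hat V_\delta(N)$ on gauge invariant states.}

\head{Proof} By (T1), fluxes of cells outside $\Gamma$ contribute nothing. For constant Lie algebra elements $\eta_l$,
\begin{equation}\label{taylor}
\Big(\sum_l\eta^i_lX_{l,i}\Big)^nf=\frac{d^n}{dt^n}\Big|_{t=0}f(\{h_{l^-}e^{t\eta_l}h_{l^+}\}).
\end{equation}
No flux in (\ref{T}) acts on a factor $\xi$. Hence the $n$th term of $\hat T_\delta f$, evaluated on a connection, is $1/n!$ times (\ref{taylor}) at $\eta_l=\xi_l$. Now $f$ is a polynomial in matrix elements and the $\xi_l$ are bounded. The function of $t$ in (\ref{taylor}) is thus entire, and its $n$th derivative at zero is bounded by $c^{n+1}$ with $c$ independent of the connection. Its Taylor series converges uniformly to its value at $t=1$, and $h_{l^-}e^{\xi_l}h_{l^+}=H_l$ by (\ref{xi}). The last statement follows from (\ref{table}). \qd

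The result does not depend on the triangulation, on the graph used to describe $f$, or on the branch of the logarithm. No transversality is needed, and the displaced graph may meet $\Gamma$ and the surfaces in any way, because all fluxes act before any holonomy is added.

For $C=V$, write a factor of the exponential in (\ref{classical}) as $1+i{\cal F}^iE_i(S_l)$. The curvature approximant is then
\begin{equation}
{\cal F}^i=\xi_l^i\;\frac{e^{i\xi_l\cdot E(S_l)}-1}{i\,\xi_l\cdot E(S_l)}\ \approx\ \delta\int_l(i_NF)^i .
\end{equation}
It depends on the flux but contains no edge label.

\section{General curvature approximants}\label{class}

We now describe the regulators among which (\ref{T}) will be shown to be unique. Let $s$ be a gauge invariant spin network with non-trivial irreducible labels on a graph $\Gamma$. The Gauss law term plays no role on such a state. After subdividing $\Gamma$ into links with labels $\pi_l$, acting on spaces $V_l$, we can write
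\begin{equation}\label{s}
s={\cal C}\Big(\bigotimes_l\pi_l(h_l)\Big),
\end{equation}
where ${\cal C}$ is a non-zero linear functional on $\bigotimes_l\End V_l$. Endpoints of links will be called {\em nodes}. The words {\em vertex} and {\em edge} are reserved for the coarsest graph underlying a state.

\subsection{Small loops}

Take diffeomorphisms $\psi_1,\dots,\psi_m$, and put $\psi_0={\rm id}$ and $\Gamma_\mu=\psi_\mu(\Gamma)$. For each node $x$ and each $\mu\geq1$, take an analytic arc $r_{x,\mu}$ from $x$ to $\psi_\mu(x)$, called a {\em rung}. The union $\Lambda$ of the $\Gamma_\mu$ and the rungs is a {\em ladder} if it has no accidental intersections or tangencies:

\noindent (L) The $\Gamma_\mu$ are pairwise disjoint, the interior of each rung misses the rest of $\Lambda$, and no rung is tangent to any $\Gamma_\mu$.

A link $l$ from $x$ to $y$ then comes with $m+1$ paths from $x$ to $y$ and with $m$ small loops. Their holonomies are
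\begin{equation}
c_0=h_l,\qquad c_\mu=h_{r_{x,\mu}}\,h_{\psi_\mu(l)}\,h_{r_{y,\mu}}^{-1},\qquad g_\mu=c_\mu c_0^{-1}.
\end{equation}
Note that $g_0=1$. Allowing $m>1$ accommodates plaquettes in several directions and of several sizes.

The loops of \cite{lv} have $m=1$, $\psi_1=\phi_\delta$, and flow lines as rungs. Suppose that $N$ is transverse to $\Gamma$ everywhere, and that the outgoing tangents at each vertex point in different directions modulo $N$. Then projection along the flow is locally injective on $\Gamma$, and by compactness these loops satisfy (L) for small $\delta$.

\subsection{Cell operators}

A {\em cell operator} is a replacement, in (\ref{s}), of the form
\begin{equation}\label{M}
\pi_l(h_l)\ \longrightarrow\ Y_l:=M_l(g_1,\dots,g_m)\,\pi_l(h_l).
\end{equation}
Here $M_l:G^m\to\End V_l$ has a finite Peter--Weyl expansion, so that the result lies in $\cD$, and is gauge covariant:
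\begin{equation}\label{cov}
M_l(ug_1u^{-1},\dots,ug_mu^{-1})=\pi_l(u)M_l(g_1,\dots,g_m)\pi_l(u)^{-1}.
\end{equation}

This includes every invariantly contracted polynomial in the loop holonomies and the flux, with any representations and in any ordering, provided $S_l$ meets $\Lambda$ only at its crossing point. To see this, base the loops at that point, so that their holonomies are $\tilde g_\mu=h_{l^-}^{-1}c_\mu h_{l^+}^{-1}$. Expressions $\pi_l(h_{l^-})M(\tilde g)\pi_l(h_{l^+})$ keep their form under multiplication by polynomials in $\tilde g$. They also keep it under $X_{l,i}$, which replaces $M(\tilde g)$ by
\[
\frac{d}{dt}\Big|_{t=0}\pi_l(e^{t\tau_i/2})\,M(e^{-t\tau_i/2}\tilde g\,e^{-t\tau_i/2})\,\pi_l(e^{t\tau_i/2}).
\]
Invariant contraction gives (\ref{cov}), and (\ref{cov}) turns the expression into (\ref{M}). The cell operators of \cite{lv}, and those of (\ref{T}) for $C=V$, have $M_l=\pi_l(g_1)$.

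A {\em product regulator} makes the replacement in all cells:
\begin{equation}
\hat T_\delta s={\cal C}\Big(\bigotimes_lY_l\Big).
\end{equation}
For a {\em sum regulator}, $\hat T_\delta s-s$ is instead the sum of the changes made by one cell at a time. In both cases cells away from $\Gamma$ act trivially, and the regulated constraint is $-i(\hat T_\delta-1)/\delta$. If its dual action on $\Psi\in\cD^*$ has a limit, then
\begin{equation}\label{lim}
\Psi(\hat T_\delta s)\longrightarrow\Psi(s)\qquad(\delta\to0).
\end{equation}
We shall use only (\ref{lim}), so the power of $\delta$ in the denominator is immaterial.

\subsection{Channels}

Regard $Y_l$ as a function of $c=(c_0,\dots,c_m)$. By (\ref{cov}),
\begin{equation}\label{bi}
Y_l(uc_0u',\dots,uc_mu')=\pi_l(u)\,Y_l(c)\,\pi_l(u').
\end{equation}
Write its Peter--Weyl expansion as $Y_l=\sum_\alpha Y_l^\alpha$, where the {\em channel} $\alpha=(\alpha_0,\dots,\alpha_m)$ is a list of irreducible representations of $G$. Each $Y^\alpha_l$ satisfies (\ref{bi}), since the Peter--Weyl projections commute with translations.

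If $Y^\alpha_l$ depends on $c_\mu$ alone, (\ref{bi}) gives $Y^\alpha_l=\pi_l(c_\mu)Y_l^\alpha(1)=Y_l^\alpha(1)\pi_l(c_\mu)$. By Schur's lemma,
\begin{equation}\label{pure}
Y_l^\alpha=\lambda_{l,\mu}\,\pi_l(c_\mu)
\end{equation}
for a number $\lambda_{l,\mu}$. We call this the {\em pure channel} $\mu$. It moves the link to $\Gamma_\mu$ with its label intact.

\head{Lemma 1} {\em For each link choose a channel $\alpha(l)$ with $Y_l^{\alpha(l)}\ne0$. For a product regulator, the part of $\hat T_\delta s$ in which every $\psi_\mu(l)$ carries the label $\alpha_\mu(l)$ is ${\cal C}(\bigotimes_lY_l^{\alpha(l)})$, and it does not vanish.}

\head{Proof} The holonomy of $\psi_\mu(l)$ enters only through the variable $c_\mu$ of the cell $l$, which gives the first claim. Set all rung holonomies to $1$. By (L), the variables $c_\mu$ of all the cells are then independent. By (\ref{bi}), the values of $Y_l^{\alpha(l)}$ span a non-zero subspace of $\End V_l$ which is stable under left and right multiplication by $\pi_l(G)$. As $\pi_l$ is irreducible, this subspace is $\End V_l$. The values of the tensor product therefore span $\bigotimes_l\End V_l$, on which ${\cal C}\neq0$. \qd

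\section{Uniqueness: the case of a Wilson loop}\label{loop}

Let $G=SU(2)$, let $\Gamma$ be an embedded analytic circle, and let $s=\Tr\pi_j(h_\Gamma)$ with $j>0$. For each large integer $n=1/\delta$, take a ladder with $m=1$ and $n$ links. Use the same function $M$ in every cell and for every $n$.

\head{Theorem 2} {\em The product regulator satisfies (\ref{lim}) for all diffeomorphism invariant $\Psi$ if and only if $M=1$ or $M=\pi_j$. The sum regulator does so only if $M=1$.}

\head{Proof} The two products named give $s$ and $\hat U(\psi_1)s$, so they satisfy (\ref{lim}).

For the converse we use the following states. Given a combinatorial type $K$ of labelled graph, let $\Psi_K(f)$ be the value, on the connection $A=0$, of the part of $f$ whose labelled graph has type $K$. This functional is diffeomorphism invariant.

\noindent (i) {\em Fusion.} A channel is a pair of spins $\alpha=(\alpha_0,\alpha_1)$ which couple to $j$. Let $I_\alpha:V_j\to V_{\alpha_0}\otimes V_{\alpha_1}$ be the isometric intertwiner, which is unique up to a phase, and let $d_j=2j+1$. By (\ref{bi}) there are numbers $t_\alpha$, almost all zero, such that
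\[
Y=\sum_\alpha\frac{t_\alpha}{w_\alpha}Z_\alpha,\qquad
Z_\alpha=I_\alpha^\dagger\big(\pi_{\alpha_0}(c_0)\otimes\pi_{\alpha_1}(c_1)\big)I_\alpha,\qquad
w_\alpha=\frac{d_j}{d_{\alpha_0}d_{\alpha_1}} .
\]
The part of a state in which a given rung is absent is found by averaging over its holonomy $u$. We have
\begin{equation}\label{fuse}
\int du\;Z_\alpha(c_0,c_1u^{-1})\,Z_\beta(c_0',uc_1')=\delta_{\alpha\beta}\,w_\alpha\,Z_\alpha(c_0c_0',c_1c_1').
\end{equation}
Indeed, the average vanishes unless $\alpha_1=\beta_1$, and it then replaces $I_\alpha I_\beta^\dagger$ by its partial trace over $V_{\alpha_1}$, divided by $d_{\alpha_1}$. This partial trace intertwines $V_{\beta_0}$ with $V_{\alpha_0}$. It is thus zero unless $\alpha_0=\beta_0$, when it is the multiple of the identity with trace $d_j$.

By (L), both ends of every rung present in a spin network are vertices. By gauge invariance there are no other vertices.

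\noindent (ii) {\em No rungs.} By (\ref{fuse}), and the same computation for the last rung, the part of $\hat T_\delta s$ without rungs is
\[
\sum_\alpha t_\alpha^{\,n}\;\Tr\pi_{\alpha_0}(h_{\Gamma_0})\,\Tr\pi_{\alpha_1}(h_{\Gamma_1}).
\]
Apply (\ref{lim}) with $K$ a union of circles. If $\alpha_0=\alpha_1$, we get $|t_\alpha|<1$. Otherwise put $x=t_{(\alpha_0,\alpha_1)}$ and $y=t_{(\alpha_1,\alpha_0)}$. We get $x^n+y^n\to\epsilon$, where $\epsilon=1$ for the two pure channels and $\epsilon=0$ for any other pair. Then
\[
2(xy)^n=(x^n+y^n)^2-(x^{2n}+y^{2n})\to\epsilon^2-\epsilon=0 .
\]
So one of $x,y$ has modulus less than $1$, and the powers of the other tend to $\epsilon$. Hence one pure channel $\beta$ has $t_\beta=1$, and all other channels have $|t_\alpha|\le\rho$ for some $\rho<1$.

\noindent (iii) {\em Two rungs.} Two rungs divide the ladder into arcs of $k$ and $n-k$ cells, and by (\ref{fuse}) each arc carries a single channel. If both channels are $\beta$, the term does not depend on the rung holonomies and contributes nothing. The terms in which neither is $\beta$ contribute $O(n^2\rho^n)$ in total to any $\Psi_K$. The remaining terms are
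\begin{equation}\label{two}
w_\alpha^{-1}\,t_\alpha^{\,k}\;\Tr(Z_\alpha Z_\beta),\qquad\alpha\ne\beta,
\end{equation}
with $Z_\alpha,Z_\beta$ evaluated on the two arcs. By (\ref{fuse}), both rungs are present in (\ref{two}).

Let $\beta$ be the pure channel $\mu$. The graph of (\ref{two}) consists of two points joined by an edge of spin $j$, by an edge of spin $\alpha_\mu$ (absent if $\alpha_\mu=0$), and by a chain of three edges of spin $\alpha_{1-\mu}\neq0$. Its type $K_\alpha$ determines $\alpha$. At $A=0$ the trace in (\ref{two}) equals $d_j$. An arc of $k$ cells has $n$ positions, so
\begin{equation}\label{div}
\Psi_{K_\alpha}(\hat T_\delta s)=\frac{n\,d_j}{w_\alpha}\sum_{k=1}^{n-1}t_\alpha^{\,k}+O(n^2\rho^n)
=n\,d_{\alpha_0}d_{\alpha_1}\frac{t_\alpha}{1-t_\alpha}+o(1).
\end{equation}
Since $\Psi_{K_\alpha}(s)=0$, we must have $t_\alpha=0$. Thus $Y=Z_\beta$, which means $M=1$ or $M=\pi_j$.

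\noindent (iv) {\em Sums.} For the sum regulator, the cells which are not acted on carry the pure channel $0$. Take this channel as $\beta$. For $\alpha\ne\beta$ we get $\Psi_{K_\alpha}(\hat T_\delta s)=n\,d_jt_\alpha/w_\alpha$, so $t_\alpha=0$. Then $\hat T_\delta s-s=n(t_\beta-1)s$, so $t_\beta=1$. \qd

The choice $M=1$ contains no curvature. So $\pi_j$ is the only fixed one-loop approximant which can converge on {\em any} habitat containing the diffeomorphism invariant states.

As an example, the familiar spin half approximant has $M=1+\frac12(g-g^{-1})$. Its channels $(\frac12,0)$, $(0,\frac12)$ and $(1,\frac12)$ have $t=1$, $\frac34$ and $-\frac14$. The amplitude (\ref{div}) for the second channel grows as $6n$, so the regulated constraint diverges as $\delta^{-2}$.

\section{Uniqueness: the case of a general spin network}\label{gen}

We return to an arbitrary compact connected group and any number $m$ of loops per cell. Recall that $\Psi\in\cD^*$ belongs to the LM habitat $\cD^*_{LM}$ if, for each spin network $s_0$ with vertices $v_1,\dots,v_k$, there is a smooth function on $\Sigma^k$ whose value at $(\phi(v_1),\dots,\phi(v_k))$ is $\Psi(\hat U(\phi)s_0)$ for all $\phi$ \cite{lm}. We impose one condition on the graph:

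\noindent (G) $\Gamma$ is connected, and every embedded closed curve in $\Gamma$ has at least three corners.

Here a corner is a discontinuity of the unit tangent. Condition (G) holds for connected graphs without loops, multiple edges or collinear tangents at a vertex. It also holds for all connected graphs whose edges are straight in some chart. A Wilson loop on a triangle is an example, so every label occurs on such a graph.

\subsection{Rigidity of the product}

Let $\delta$ run through a sequence tending to zero.

\head{Theorem 3} {\em Let $s$ be a gauge invariant spin network on a graph satisfying (G). For each $\delta$ take a ladder, such that the largest diameter of a rung tends to zero, and a product regulator with arbitrary cell functions $M_l$. Suppose that (\ref{lim}) holds for all $\Psi\in\cD^*_{LM}$. Then there is a constant $k_0$, and for each small $\delta$ an index $\mu\in\{0,\dots,m\}$, such that
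\begin{equation}\label{rigid}
M_l(g_1,\dots,g_m)=\lambda_l\,\pi_l(g_\mu),\qquad\lambda_l\in\mathbb C\setminus\{0\},
\end{equation}
for all but at most $k_0$ links.}

\head{Proof} (i) {\em One pure channel occurs in every cell.} Choose smooth functions $\chi_v$ with disjoint supports, one for each vertex of $\Gamma$, with $\chi_v(v)=1$. Let $\Psi$ be the habitat state (\ref{test}) of appendix \ref{lem}, with $K=\Gamma$, $\Phi=\prod_v\chi_v$ and $\omega(s)=1$. By (G), $\Gamma$ has no loops or multiple edges, so only the identity contributes to $\Psi(s)$, and $\Psi(s)=1$. For small $\delta$, then, $\Psi(\hat T_\delta s)\ne0$. So $\hat T_\delta s$ has a non-zero part on some graph $R\subset\Lambda$ which is isomorphic to $\Gamma$ and has one vertex in the support of each $\chi_v$.

If $R$ contained a rung, Lemma 2 of appendix \ref{lem} would give two vertices of $R$ joined by at most two rungs. This is impossible for small $\delta$, since the supports are a fixed distance apart. Being connected, $R$ thus lies in a single $\Gamma_\mu$.

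The graphs $R$ and $\Gamma_\mu$ have the same first Betti number, so collapsing $R$ to a point turns $\Gamma_\mu$ into a tree. If that tree had an edge, $\Gamma_\mu$ would have a univalent vertex, which gauge invariance excludes. Hence $R=\Gamma_\mu$. On this part of $\hat T_\delta s$, all links of the other $\Gamma_\nu$ have trivial labels. By (\ref{pure}),
\begin{equation}\label{nonzero}
\lambda_{l,\mu}\neq0\quad\hbox{for every link } l .
\end{equation}

\noindent (ii) {\em Other channels create vertices.} Call $l$ exceptional if $Y_l$ contains a channel other than the pure channel $\mu$. Let there be $k$ exceptional links, and let $\Gamma$ have $e$ edges. At most $2e$ links touch a vertex of $\Gamma$. The others form chains inside the edges. Among them we can therefore choose a set ${\cal B}$ of at least $(k-2e)/2$ exceptional links, no two of which are adjacent.

Give each $l\in{\cal B}$ one of its other channels, and give every remaining link the pure channel $\mu$. By (\ref{nonzero}) and Lemma 1, $\hat T_\delta s$ has a non-zero part with these labels.

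Consider a spin network occurring in that part. For $l\in{\cal B}$ there is an index $\nu\ne\mu$ for which $\psi_\nu(l)$ has a non-trivial label. The two neighbours of $\psi_\nu(l)$ in $\Gamma_\nu$ have trivial labels. So $\psi_\nu(l)$ can be continued only along rungs, and by (L) both of its ends are vertices. These ends are distinct for different $l\in{\cal B}$. The spin network thus has at least $k-2e$ vertices.

\noindent (iii) By (\ref{lim}) and Lemma 3 of appendix \ref{lem}, the number of vertices of the spin networks occurring in $\hat T_\delta s$ is bounded independently of $\delta$. Hence so is $k$. A link which is not exceptional satisfies (\ref{rigid}). \qd

\subsection{Consequences for the approximant}

The hypotheses of Theorem 3 remain in force. The exceptional links disappear as soon as one prescription is used along each edge.

\head{Corollary 1} {\em Suppose that the number of links on each edge tends to infinity, and that all links of an edge use the same function, normalised by $M_l(1,\dots,1)=1$. This function may depend on the edge, on $s$ and on $\delta$. Then for small $\delta$, $M_l=\pi_l(g_\mu)$ in every cell and $\hat T_\delta s=\hat U(\psi_\mu)s$.}

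\head{Proof} Each edge eventually contains a link satisfying (\ref{rigid}), and the normalisation gives $\lambda_l=1$. The rung holonomies then cancel by gauge invariance of $s$. \qd

So far no classical limit has been assumed. To impose one, let the links have length $O(\delta)$, and let $\psi_\mu$ and its rungs come from the time $\delta$ flow of a vector field $W_\mu$. Put $W_0=0$. By (\ref{cell}), $\log g_\mu\approx\delta|l|F(W_\mu,\dot l)$, where $\dot l$ is the unit tangent at the start of $l$. The vector constraint calls for the insertion of $\delta|l|\,d\pi_l(F(N,\dot l))$, and $F(\cdot,\dot l)$ can be any Lie algebra valued covector annihilating $\dot l$. Accordingly we call the regulator {\em consistent} if $M_l(1,\dots,1)=1$ and
\begin{equation}\label{consistent}
\sum_{\nu=1}^m\theta(W_\nu)\,\partial_\nu M_l-\theta(N)\,d\pi_l\longrightarrow0,
\end{equation}
uniformly in $l$ and in unit covectors $\theta$ with $\theta(\dot l)=0$. Here $\partial_\nu M_l$ is the differential in $g_\nu$ at the identity.

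\head{Corollary 2} {\em For a consistent regulator, if the index $\mu$ of Theorem 3 takes a given value for infinitely many $\delta$, then $W_\mu-N$ is tangent to every edge of $\Gamma$.}

\head{Proof} On links satisfying (\ref{rigid}), equation (\ref{consistent}) reads $\theta(W_\mu-N)\,d\pi_l\to0$. These links become dense in $\Gamma$, and $d\pi_l\ne0$ because $G$ is connected. The claim follows by continuity. \qd

Thus the loop which is actually used must have the direction and the magnitude of the transverse part of the shift. The shift cannot instead be supplied by numerical coefficients in front of coordinate plaquettes. In particular, $\mu\neq0$ for small $\delta$ unless $N$ is tangent to all of $\Gamma$.

\head{Corollary 3} {\em Let $\mu\ne0$, and let $l$ satisfy (\ref{rigid}). Order the fluxes in its cell operator to the right.

\noindent (a) If $G$ is semisimple, the cell operator is not of the form $1+i{\cal F}^i\hat E_i(S_l)$ with ${\cal F}^i$ a function of the loop holonomies alone, even one which depends on $\pi_l$.

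\noindent (b) If $G=SU(2)$ and $l$ has spin $j$, a cell operator which is polynomial in the flux has degree at least $2j$. This degree is attained.}

\head{Proof} In (a), $M_l=1+{\cal F}^id\pi_l(\tau_i)$ would have constant trace, because the generators are traceless. The trace of $\lambda_l\pi_l(g_\mu)$ is not constant.

In (b), an operator of degree $p$ gives a function $M_l$ with values in the span $P_p$ of products of at most $p$ generators. Under conjugation $P_p$ contains only spins up to $p$, whereas $\End V_j$ contains each of the spins $0,1,\dots,2j$ once. The matrices $\pi_j(g)$ span $\End V_j$, so $p\ge2j$.

Conversely, for $k\le2j$ the $k$th power of the raising operator is non-zero. Hence the traceless symmetrised products of $k$ generators span the spin $k$ part of $\End V_j$. They are inserted by the same products of fluxes, by (\ref{taylor}). Expanding $\pi_j(g)$ in them gives a cell operator of degree $2j$. \qd

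Explicit expansions of $\pi_j(g)$ as a polynomial of degree $2j$ in the generators are given in \cite{cfz}. The operator of \cite{lv} is a product of $2j$ quadratic factors. By (b), no polynomial of fixed degree works for all spins, so a formula without edge labels, such as (\ref{T}), has to be non-polynomial.

\section{The continuum limit on an enlarged habitat}\label{hab}

An LM state does not register the motion of an edge whose ends are fixed, although the curvature term acts along the whole edge. We therefore take the limit of (\ref{goal}) on a larger space. The argument follows the usual one for smooth vectors of a group representation.

An {\em analytic family} is a family of diffeomorphisms $\chi_z$, with $z$ in an open subset of some $\mathbb R^p$, such that $\chi_z(x)$ is jointly analytic in $(z,x)$. Products and inverses of analytic families are analytic families, and so are flows of vector fields depending analytically on parameters. Let $\cD^*_\infty$ consist of those $\Psi\in\cD^*$ for which $z\mapsto\Psi(\hat U(\chi_z)f)$ is smooth, for every analytic family and every $f\in\cD$.

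This space contains $\cD^*_{LM}$. It also contains the evaluations $f\mapsto f(A)$ on smooth connections, and these separate the elements of $\cD$.

\head{Theorem 4} {\em The limit $(\hat D(N)\Psi)(f):=\lim_{\delta\to0}\Psi(\hat D_\delta(N)f)$ defines an operator on $\cD^*_\infty$ which is linear in $N$, and
\begin{equation}\label{algebra}
[\hat D(N),\hat D(N')]=-i\hat D([N,N']).
\end{equation}
The joint kernel of these operators consists of the states invariant under all analytic isotopies.}

\head{Proof} By Theorem 1, $\hat D(N)=-iL_N$, where $(L_N\Psi)(f)=\partial_t\Psi(\hat U(\phi_t)f)$. Here and below derivatives are taken at zero. Since $\phi_t\chi_z$ is an analytic family, $L_N$ preserves $\cD^*_\infty$.

\noindent (i) Let $\eta_t$ be an analytic family with $\eta_0={\rm id}$ and zero initial velocity. The manifold $\Sigma$ has an analytic Riemannian metric \cite{morrey}. In terms of its exponential map, $\eta_t(x)={\rm Exp}_x(t^2Q_t(x))$ with $Q_t$ analytic. For small $\sigma,t$ the maps $x\mapsto{\rm Exp}_x(\sigma Q_t(x))$ form an analytic family. Its amplitude $q(\sigma,t)$ is smooth, and $q(0,t)$ is constant. Hence $\Psi(\hat U(\eta_t)f)=q(t^2,t)$ has zero derivative.

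\noindent (ii) Any analytic family through the identity with initial velocity $N$ has the form $\phi_t\eta_t$, with $\eta_t$ as in (i). By the chain rule it also yields $L_N$. Let $\phi'_t$ be the flow of $N'$. Applying this remark to $\phi_t\phi'_t$ gives $L_{N+N'}=L_N+L_{N'}$, and homogeneity follows by rescaling $t$.

\noindent (iii) We have
\[
(L_NL_{N'}\Psi)(f)=\partial_t\partial_\sigma\Psi\big(\hat U(\phi'_\sigma\phi_t)f\big)
=(\partial_t+\partial_{t'})\,\partial_\sigma\Psi\big(\hat U(\phi_t)\,\hat U(\phi_{t'}^{-1}\phi'_\sigma\phi_{t'})f\big).
\]
The term with $\partial_t$ is $(L_{N'}L_N\Psi)(f)$. The map $\phi_{t'}^{-1}\phi'_\sigma\phi_{t'}$ is the flow of $\phi_{t'}^*N'=N'+t'P_{t'}$, where $P_{t'}$ is analytic and $P_0=[N,N']$. By linearity, and smoothness of $(L_{P_{t'}}\Psi)(f)$ in $t'$, the term with $\partial_{t'}$ is $(L_{[N,N']}\Psi)(f)$. This proves (\ref{algebra}).

\noindent (iv) Let $\chi_t$ be an analytic isotopy with velocity field $N_t$. By (ii), the derivative of $\Psi(\hat U(\chi_t)f)$ at any $t$ is $(L_{N_t}\Psi)(\hat U(\chi_t)f)$. States in the kernel are therefore invariant. The converse holds because flows are isotopies. \qd

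On $\cD^*_{LM}$ this is the operator of \cite{lv}, apart from an overall sign which arises because we dualise with the transpose rather than the adjoint. On evaluation at a smooth connection, it is $-i$ times the derivative along ${\cal L}_NA$, which is the classical action of the constraint.

\section{Conclusions}\label{con}

The diffeomorphism constraint has a regulator which is the same for all spins and all compact connected gauge groups: one exponentiates a Riemann sum for the constraint and orders the fluxes to the right. Among products of cell operators, its action is singled out by the existence of a continuum limit together with the classical limit. Anomaly freedom is then a consequence and need not be imposed. For this constraint the representation ambiguity and the ambiguity in the size of the loops are thus resolved, and the special polynomials of \cite{lv} are seen to reproduce, spin by spin, the action of one exponential.

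The uniqueness theorems have a definite scope. They concern loops which run along the links and form a ladder. They do not cover, for example, loops which leave an edge tangentially. Theorem 3 uses the fact that the vertex functions of an LM state may grow arbitrarily from one diffeomorphism class to the next. On a smaller habitat, perturbations which vanish rapidly with $\delta$ might be tolerated. Theorem 2 is not open to this objection, since each of its test states involves a single type of labelled graph. We do not know whether diffeomorphism invariant states suffice for other groups, or for several loops per cell.

Finally, the rigidity comes from the unbounded number of cells on which the constraint acts. Theorem 3 leaves a bounded number of cells free, so it places no restriction on operators which act only next to vertices, as the Hamiltonian constraints of \cite{qsd,v22} do. It bears on them only if one asks that the same curvature approximant be used in all the constraints. Under that requirement it supports the choice made in \cite{v21,v22}, in which the small loops inherit their spins from the state.

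\section*{Appendix}
\appendix

\section{Conventions}\label{conv}

The manifold $\Sigma$ is compact, oriented, real analytic, without boundary, and of dimension $d\ge2$. Diffeomorphisms and vector fields are analytic, and paths are piecewise analytic. Lengths and areas refer to an auxiliary metric.

The group $G$ is a compact connected group of unitary matrices, with Lie algebra basis $\tau_i$, and the bundle is trivial. Units are such that $\hbar=1$ and $\{A^i_a(x),E^b_j(y)\}=\delta^i_j\delta^b_a\delta(x,y)$. Holonomies solve $\dot h=h\,A(\dot e)$, so that $h_{e\circ e'}=h_eh_{e'}$ when $e$ is traversed first. Gauge transformations act by $A^u=uAu^{-1}-du\,u^{-1}$, so that $h_e\to u(x)h_eu(y)^{-1}$ for a path from $x$ to $y$. Diffeomorphisms act by $\hat U(\phi)h_e=h_{\phi(e)}$.

The space $\cD$ is the finite span of spin networks, gauge invariant or not, and $\cD^*$ is its algebraic dual. A functional specified on gauge invariant states is extended to $\cD$ by first averaging over gauge transformations.

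\section{Triangulations and proof of equation (\ref{cell})}\label{est}

Cover $\Sigma$ by finitely many coordinate balls $O_k$ whose closures lie in analytic charts, and put $\Omega_k=O_k\setminus\bigcup_{k'<k}\overline O_{k'}$. In the $k$th chart take the cubic lattice of spacing $\delta$. A lattice link $l$ and its dual plaquette $S_l$ span a closed coordinate cube. Keep the cell $(l,S_l)$ if this cube lies in $\Omega_k\setminus\Gamma$.

For each coordinate direction, the cubes kept have disjoint interiors. They cover $\Omega_k$ except for points within $O(\delta)$ of $\Gamma$ or of the boundary of a ball, and these points have volume $O(\delta)$. A cell in direction $a$ contributes to (T3) the integral of $B_aE^a$ (no sum) over its cube, with an error $O(\delta^{d+1})$. There are $O(\delta^{-d})$ cells, so (T2) and (T3) hold.

Now divide $\Gamma$ into links of length $O(\delta)$. Give each a transverse disc of radius at most $\delta$, small enough to meet $\Gamma$ only once. These cells change the sums in (T2) and (T3) by $O(\delta^{d-1})$, and (T1) holds.

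To prove (\ref{cell}), parametrise $l$ by $\sigma\in[0,1]$. Differentiating $h_{[0,\sigma]}(A_\delta)h_{[\sigma,1]}(A)$ in $\sigma$ and integrating gives
\[
H_l-h_l=\int_0^1d\sigma\;h_{[0,\sigma]}(A_\delta)\,(A_\delta-A)\Big(\frac{dl}{d\sigma}\Big)\,h_{[\sigma,1]}(A).
\]
By compactness of $\Sigma$, every holonomy along a part of $l$ is $1+O(|l|)$, and $A_\delta-A=\delta\dot A+O(\delta^2)$, with uniform constants. Since $|l|=O(\delta)$,
\[
h_{l^-}^{-1}H_lh_{l^+}^{-1}=1+h_{l^-}^{-1}(H_l-h_l)h_{l^+}^{-1}=1+\delta\int_l\dot A+O(\delta^2|l|).
\]
Taking the logarithm adds an error $O(\delta^2|l|^2)$, and (\ref{cell}) follows.

\section{Habitat states on a ladder}\label{lem}

The gauge invariant part of $\cD$ is a direct sum $\bigoplus_R\cD_R$ over coarsest graphs $R$, where $\cD_R$ is spanned by the spin networks with non-trivial labels on all edges of $R$. Fix such a graph $K$, with vertices $v_1,\dots,v_k$ and without closed edges. Fix also a linear functional $\omega$ on $\cD_K$ and a smooth function $\Phi$ on $\Sigma^k$. For $f\in\cD_R$ set
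\begin{equation}\label{test}
\Psi(f)=\sum_{\iota:K\to R}\Phi\big(\iota(v_1),\dots,\iota(v_k)\big)\,\omega(\iota^*f).
\end{equation}
The sum is over isomorphisms of abstract graphs, and $\iota^*f\in\cD_K$ is obtained by writing $h_e$ in place of $h_{\iota(e)}$. Replacing $f$ by $\hat U(\phi)f$ only replaces each $\iota(v_i)$ by $\phi(\iota(v_i))$. Hence $\Psi\in\cD^*_{LM}$.

\head{Lemma 2} {\em Let $\Lambda$ be a ladder over a graph satisfying (G), and let $R\subset\Lambda$ be the graph of a gauge invariant spin network. Every edge of $R$ either lies in one $\Gamma_\mu$ or consists of one or two rungs. Its endpoints are distinct, and it is the only arc without corners in $\Lambda$ which joins them.}

\head{Proof} An edge has no corners, so by (L) it cannot pass between a rung and a $\Gamma_\mu$. Two rungs meet only at a common node of $\Gamma_0$. An arc made of rungs therefore contains at most two of them. Its endpoints lie in different $\Gamma_\mu$ and determine it.

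A closed edge in $\Gamma_\mu$ would be a closed curve with at most one corner, contrary to (G). Finally, suppose that two different arcs without corners in $\Gamma_\mu$ have the same endpoints. Take a maximal open piece of the first which avoids the second, and join its ends along the second. This gives an embedded closed curve with at most two corners, again contrary to (G). \qd

\head{Lemma 3} {\em Let $f_1,f_2,\dots\in\cD$ be gauge invariant states, each based on a ladder over a graph satisfying (G). Suppose that the sequence $\Psi(f_n)$ is bounded for every $\Psi\in\cD^*_{LM}$. Then the graphs on which the $f_n$ have non-zero parts have a bounded number of vertices.}

\head{Proof} First let $f$ be one such state, based on $\Lambda$, with a non-zero part $f_K\in\cD_K$. In (\ref{test}) choose $\omega(f_K)=1$. Let $\Phi$ be a product of functions, of which the $i$th equals $1$ at $v_i$ and vanishes at all other endpoints of rungs of $\Lambda$. A term of $\Psi(f)$ then survives only if $\iota$ fixes every vertex. By Lemma 2 it also fixes every edge, so $R=K$ and $\iota$ is the identity. Thus $\Psi(f)=1$, and $\Psi$ vanishes on graphs whose number of vertices differs from that of $K$.

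The rest is a standard gliding hump argument. Let $k_n$ be the largest number of vertices occurring in $f_n$. If the $k_n$ are unbounded, pass to a subsequence along which they increase strictly. Choose $\Psi_n$ as above, supported on graphs with $k_n$ vertices, with $\Psi_n(f_n)=1$. Then $\Psi_{n'}(f_n)=0$ for $n'>n$.

For any numbers $z_n$, the sum $\Psi=\sum_nz_n\Psi_n$ lies in $\cD^*_{LM}$, because at most one term is non-zero on each diffeomorphism class. We have $\Psi(f_n)=z_n+\sum_{n'<n}z_{n'}\Psi_{n'}(f_n)$. The $z_n$ can therefore be chosen successively so that $\Psi(f_n)=n$, which contradicts the hypothesis. \qd

\begin{thebibliography}{99}

\bibitem{qsd} T. Thiemann, {\em Quantum spin dynamics (QSD)}, Class. Quant. Grav. {\bf 15}, 839 (1998).

\bibitem{gr} M. Gaul and C. Rovelli, {\em A generalized Hamiltonian constraint operator in loop quantum gravity and its simplest Euclidean matrix elements}, Class. Quant. Grav. {\bf 18}, 1593 (2001).

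\bibitem{perez} A. Perez, {\em On the regularization ambiguities in loop quantum gravity}, Phys. Rev. D {\bf 73}, 044007 (2006), arXiv:gr-qc/0509118.

\bibitem{t26} T. Thiemann, {\em Non-perturbative, background independent canonical quantum gravity in Fock representations}, arXiv:2606.28788.

\bibitem{lv} A. Laddha and M. Varadarajan, {\em The diffeomorphism constraint operator in loop quantum gravity}, Class. Quant. Grav. {\bf 28}, 195010 (2011), arXiv:1105.0636.

\bibitem{lm} J. Lewandowski and D. Marolf, {\em Loop constraints: a habitat and their algebra}, Int. J. Mod. Phys. D {\bf 7}, 299 (1998), arXiv:gr-qc/9710016.

\bibitem{tv} C. Tomlin and M. Varadarajan, {\em Towards an anomaly-free quantum dynamics for a weak coupling limit of Euclidean gravity}, arXiv:1210.6869.

\bibitem{l14} A. Laddha, {\em Hamiltonian constraint in Euclidean LQG revisited: first hints of off-shell closure}, arXiv:1401.0931.

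\bibitem{v21} M. Varadarajan, {\em Euclidean LQG dynamics: an electric shift in perspective}, arXiv:2101.03115.

\bibitem{v22} M. Varadarajan, {\em Anomaly free quantum dynamics for Euclidean LQG}, arXiv:2205.10779.

\bibitem{v13} M. Varadarajan, {\em The generator of spatial diffeomorphisms in the Koslowski--Sahlmann representation}, arXiv:1306.6126.

\bibitem{dggp} C. Di Bartolo, R. Gambini, J. Griego and J. Pullin, {\em Canonical quantum gravity in the Vassiliev invariants arena: II. Constraints, habitats and consistency of the constraint algebra}, arXiv:gr-qc/9911010.

\bibitem{jackiw} R. Jackiw, {\em Gauge-covariant conformal transformations}, Phys. Rev. Lett. {\bf 41}, 1635 (1978).

\bibitem{al} A. Ashtekar and J. Lewandowski, {\em Quantum theory of geometry I: area operators}, Class. Quant. Grav. {\bf 14}, A55 (1997).

\bibitem{cfz} T. L. Curtright, D. B. Fairlie and C. K. Zachos, {\em A compact formula for rotations as spin matrix polynomials}, SIGMA {\bf 10}, 084 (2014), arXiv:1402.3541.

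\bibitem{morrey} C. B. Morrey, {\em The analytic embedding of abstract real-analytic manifolds}, Ann. Math. {\bf 68}, 159 (1958).

\end{thebibliography}

\end{document}
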